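# A Rees theorem for polar multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subseteq B$ be standard graded algebras over a Noetherian local ring $(R,\mathfrak m)$. Cid-Ruiz characterized when this extension is finite and birational through the polar multiplicities of a third algebra, $\operatorname{gr}_{A_+B}(B)$. He asked when those of $A$ and $B$ alone suffice; they are known not to in general. Under an equidimensionality hypothesis, we show that they do suffice once $\mathfrak m$ is replaced by an $\mathfrak m$-primary ideal depending only on $A$. The sole exception is a failure of integrality in codimension one over $R$, and it is unavoidable. For the usual polar multiplicities we give a necessary and sufficient condition. We also compute the exact defects in Cid-Ruiz's theorem and settle the implication that it leaves open.

## 1. Introduction

### Setting

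Let $(R,\mathfrak m,\kappa)$ be a Noetherian local ring of dimension $d$. Let $A\subseteq B$ be standard graded algebras with $A_0=B_0=R$. Put
$$X=\operatorname{Proj}B\neq\emptyset,\qquad Y=\operatorname{Proj}A,\qquad r=\dim X,\qquad Z=V_+(A_1B),$$
and let $f:X\setminus Z\to Y$ be the induced map.

We call $f$ *finite* if $Z=\emptyset$, that is, if $B$ is integral over $A$. We call it *finite birational* if moreover the sheaf of $B/A$ on $Y$ has support of dimension $<r$. Let $N\subseteq\operatorname{Spec}R$ be the image of $Z$. It consists of the primes $\mathfrak p$ for which $B_{\mathfrak p}$ is not integral over $A_{\mathfrak p}$. We set $\dim\emptyset=\max\emptyset=-\infty$.

Let $\mathfrak q$ be an $\mathfrak m$-primary ideal. Let $C$ be a standard graded $R$-algebra, or a finite graded module over one, whose sheaf has support of dimension $\le r$. Its *polar multiplicities* $m^i_{\mathfrak q}(C)$ (Kleiman–Thorup [KT]) are defined by
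$$\ell(C_v/\mathfrak q^{n+1}C_v)=\sum_{i=0}^r m^i_{\mathfrak q}(C)\frac{v^{r-i}n^i}{(r-i)!\,i!}+\text{lower terms}\qquad(v,n\gg0).$$
They are zero for other $i$. Write $\Sigma_{\mathfrak q}(C)=\sum_i m^i_{\mathfrak q}(C)$.

Give $G=\operatorname{gr}_{A_+B}(B)$ the grading inherited from $B$, and put
$$m^i_{\mathfrak q}(A,B)=m^i_{\mathfrak q}(G),\qquad \widetilde m^i_{\mathfrak q}=m^i_{\mathfrak q}(G/B_tG)\quad(t\gg0).$$
By (3.1) below, $\widetilde m^i_{\mathfrak q}$ is $m^i_{\mathfrak q}(A)$ weighted by the degree of $f$.

Components, function fields and valuations always refer to the schemes obtained by base change to the completion $\widehat R$. We use two hypotheses.

* **(H)** All components of $X$ have dimension $r$.
* **(H⁺)** In addition, each has $d$-dimensional image in $\operatorname{Spec}\widehat R$.

Hypothesis (H) holds if $B$ is equidimensional and catenary (§2). Hypothesis (H⁺) holds, for example, if $R$ is universally catenary and $B$ is a domain.

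### Previous results

For $\mathfrak q=\mathfrak m$, Cid-Ruiz [CR, Theorem A] considers the following conditions:

* (a) $f$ is finite;
* (b) $m^i_{\mathfrak q}(A,B)=\widetilde m^i_{\mathfrak q}$ for all $i$;
* (c) $m^i_{\mathfrak q}(A,B)=m^i_{\mathfrak q}(B)$ for all $i$.

He proves that (a) implies (b) and (c). For $B$ equidimensional and catenary, he proves that (b) implies (a), and that $f$ is finite birational if and only if $m^i_{\mathfrak m}(A,B)=m^i_{\mathfrak m}(A)$ for all $i$. His Questions 1.1 and 5.2 ask when the equalities $m^i_{\mathfrak m}(A)=m^i_{\mathfrak m}(B)$ suffice.

The best answers known to me are these.

* They suffice for $R$ Artinian and $B$ equidimensional (Simis–Ulrich–Vasconcelos [SUV, Proposition 6.1]).
* For Rees algebras of ideals $I\subseteq J$ they do not suffice in general. They do if $I$ and $J$ have the same order and $I$ satisfies a parameter condition on initial forms (Cid-Ruiz–Polini–Ulrich [CPU, Example 6.9 and Theorem D]).
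* For Rees algebras of torsion-free modules of equal rank over an excellent local domain, they suffice if $\operatorname{gr}_{\mathfrak m}B$ is equidimensional and the kernel of $\operatorname{gr}_{\mathfrak m}A\to\operatorname{gr}_{\mathfrak m}B$ has dimension $\le r$ (Freitas–Jorge Pérez [FJ, Theorem 4.4]). That paper also treats special classes over regular surfaces and gives counterexamples in every rank.

Other invariants are known to detect integral dependence. These include Segre numbers for ideals [GG, PTUV], and the invariants of Das–Roy–Trivedi for graded modules [DRT]. They use an embedding or a grading of the module, and not only its Rees algebra.

### New results

**Theorem 1.** *For every standard graded $R$-algebra $A$ there is an $\mathfrak m$-primary ideal $\mathfrak q$, depending only on $A$, with the following property. For every $B\supseteq A$ satisfying* (H⁺), *the following are equivalent.*

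1. *$f$ is finite birational.*
2. *$\dim N\ne d-1$, and $m^i_{\mathfrak q}(A)=m^i_{\mathfrak q}(B)$ for all $i$.*
3. *$\dim N\ne d-1$, $m^i_{\mathfrak q}(A)=m^i_{\mathfrak q}(B)$ for $i=d-1,d$, and $\Sigma_{\mathfrak q}(A)=\Sigma_{\mathfrak q}(B)$.*

Thus $G$ disappears, three numbers suffice, and no assumption on orders, initial forms or kernels is needed. The condition on $N$ cannot be dropped, and $\mathfrak q$ cannot be chosen in terms of $R$ and $B$ alone (§6).

For ideals and modules, $\mathfrak q$ is explicit. We write $m^i_{\mathfrak q}(U)$ and $\Sigma_{\mathfrak q}(U)$ for the invariants of the Rees algebra of $U$. For an ideal $I$ of positive height and $1\le i\le d$, the number $m^i_{\mathfrak q}(I)$ is the mixed multiplicity $e_{d-i}(\mathfrak q|I)$.

**Corollary 2.** *Let $R$ be formally equidimensional with $d\ge1$.*

*(i) Let $U$ be a finite module of rank $e\ge1$. Put $\mathfrak q=\mathfrak m\operatorname{Fitt}_e(U)+\mathfrak m^n$, with $n$ large in terms of $U$. Let $U'\supseteq U$ be any finite module of rank $e$. Then $U$ is a reduction of $U'$ if and only if it is so at all primes of height one and*
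$$m^{d-1}_{\mathfrak q}(U)=m^{d-1}_{\mathfrak q}(U'),\qquad \Sigma_{\mathfrak q}(U)=\Sigma_{\mathfrak q}(U').$$

*Now let $I\subseteq J\subseteq\mathfrak m$ be ideals of positive height. Let $n\ge\max w(I)/w(\mathfrak m)$, where $w$ runs over the Rees valuations of $\mathfrak m$ on the components of $\operatorname{Proj}R[It]$. Put $\mathfrak q=I+\mathfrak m^n$.*

*(ii) If $\operatorname{ht}I\ge2$, then $J\subseteq\overline I$ if and only if $m^{d-1}_{\mathfrak q}(I)=m^{d-1}_{\mathfrak q}(J)$ and $\Sigma_{\mathfrak q}(I)=\Sigma_{\mathfrak q}(J)$.*

*(iii) In any positive height, $J\subseteq\overline I$ if and only if $e(I+\mathfrak m^n)=e(J+\mathfrak m^n)$ and $\Sigma_{\mathfrak m}(I)=\Sigma_{\mathfrak m}(J)$.*

The next theorem holds for every $\mathfrak q$, including $\mathfrak m$, under the hypotheses of [CR].

Call an integral scheme over $\widehat R$ *vertical* if it maps to the closed point, and *horizontal* otherwise. The *Rees valuations of $\mathfrak q$* on a horizontal projective scheme $V$ are those given by the components of the exceptional divisor on the normalization of $\operatorname{Bl}_{\mathfrak q}V$. Consider the following condition, which involves only finitely many valuations.

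> **(V$_{\mathfrak q}$)** Whenever a horizontal component $X_j$ of $X$ dominates an $r$-dimensional component $Y_j$ of $Y$, no extension to $K(X_j)$ of a Rees valuation of $\mathfrak q$ on $Y_j$ has its centre in $Z$.

For ideals $I\subseteq J$, it says that $w(I)=w(J)$ for these valuations.

Let $\mu_{\mathfrak q}(A)$ be the least dimension of the centre on $\operatorname{Bl}_{\mathfrak q}\operatorname{Spec}\widehat R$ of a Rees valuation of $\mathfrak q$ on a top-dimensional horizontal component of $Y$. It is $\infty$ if there is no such component.

**Theorem 3.** *Assume* (H), *and let $\mathfrak q$ be any $\mathfrak m$-primary ideal.*

*(i) Condition* (V$_{\mathfrak q}$) *implies $m^i_{\mathfrak q}(B)\ge\widetilde m^i_{\mathfrak q}\ge m^i_{\mathfrak q}(A)$ for all $i$. Moreover,*
$$f\text{ is finite}\iff (\mathrm V_{\mathfrak q})\text{ holds and }\Sigma_{\mathfrak q}(B)=\textstyle\sum_i\widetilde m^i_{\mathfrak q},$$
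$$f\text{ is finite birational}\iff (\mathrm V_{\mathfrak q})\text{ holds and }\Sigma_{\mathfrak q}(B)=\Sigma_{\mathfrak q}(A).$$

*(ii) If $\dim N<\mu_{\mathfrak q}(A)$ and $m^i_{\mathfrak q}(B)=\widetilde m^i_{\mathfrak q}$ for all $i\ge\mu_{\mathfrak q}(A)$, then* (V$_{\mathfrak q}$) *holds.*

So (V$_{\mathfrak m}$) is a necessary and sufficient answer to [CR, Question 1.1]. The kernel condition of [FJ] is not necessary (§6).

The last theorem contains [CR, Theorem A] and settles the implication (c) ⇒ (a).

**Theorem 4.** *(i) For every $\mathfrak q$, and without hypotheses,*
$$m^i_{\mathfrak q}(A,B)=\widetilde m^i_{\mathfrak q}+\sigma^i=m^i_{\mathfrak q}(B)+\tau^i .$$
*Here $\sigma^i,\tau^i\ge0$ are the intersection numbers defined in §3, and they vanish if $f$ is finite. Under* (H),
$$\dim N=\max\{i: m^i_{\mathfrak q}(A,B)\ne\widetilde m^i_{\mathfrak q}\}.$$

*(ii) For $\mathfrak q=\mathfrak m$, condition* (c) *does not imply* (a), *even for Rees algebras of nonzero ideals of $k[[x,y]]$.*

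*(iii) Assume* (H⁺), *$d\geq1$ and $\dim N<d$. Let $\mathfrak a\subseteq\mathfrak m$ satisfy $N\subseteq V(\mathfrak a)$ and $\dim R/\mathfrak a<d$. Then* (c) *is equivalent to* (a) *for $\mathfrak q=\mathfrak a+\mathfrak m^n$ with $n\gg0$. Moreover, $f$ is finite if and only if $m^{d-1}_{\mathfrak q}(A,B)=m^{d-1}_{\mathfrak q}(B)$ for every $\mathfrak q$.*

**Credit for methods.** The use of $G$ comes from [SUV, CR]. Splitting an exceptional divisor on a joint blow-up into horizontal and vertical parts goes back to [KT, GG]. Cid-Ruiz and Cutkosky [CC] carry this out for ideals over arbitrary local rings, and §3 does it for pairs of algebras. Varying $\mathfrak q$ is suggested by Rees's degree functions [Re2], and the ideals $\mathfrak a+\mathfrak m^n$ by the Lê–Iomdine formulas. The main new steps are Lemmas 8 and 9.

## 2. Preliminaries

### Completion

Suppose $B$ is equidimensional and catenary, and let $O$ be the local ring of $\operatorname{Proj}B$ at a closed point. Then $O$ is equidimensional of dimension $r$. The ring $O[t,t^{-1}]$ is a localization of $B$, and two copies of its spectrum cover $\operatorname{Spec}O[t]$. So $O[t]$ is catenary. By Ratliff's theorem [Ma, Theorem 31.7], $\widehat O$ is equidimensional. Base change to $\widehat R$ preserves the closed points of $X$ and their completed local rings. Hence (H) holds.

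Base change to $\widehat R$ also preserves $r$, $\dim N$, polar multiplicities, finiteness and finite birationality. It induces a bijection on $\mathfrak m$-primary ideals. **From now on $R$ is complete**, and $S=\operatorname{Spec}R$. We drop the subscript $\mathfrak q$ when it is fixed.

Normalizations are now finite. Since $R$ is a quotient of a regular local ring, the intersection theory of [Fu, Chapters 1–3 and §20.1] applies. The dimension of an integral $S$-scheme of finite type means the dimension of the closure of its image plus the relative transcendence degree. For projective $S$-schemes this is the Krull dimension. Intersection numbers are taken only on vertical cycles, with degrees over $\kappa$.

### Intersection numbers

**Lemma 5.** *Let $F$ be an integral projective $\kappa$-scheme of dimension $s$. Let $L,H,M$ be globally generated line bundles with $L+H+M$ ample. Let $\mu$ be the dimension of the image of the morphism defined by $M$. Then the numbers $L^aH^bM^c\cdot F$ with $a+b+c=s$ are nonnegative. They vanish for $c>\mu$, and at least one with $c=\mu$ is positive.*

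*Proof.* Nonnegativity follows from global generation, and vanishing from the projection formula. The projection formula also shows that $(L+H+M)^{s-\mu}M^\mu\cdot F$ is the degree of the generic fibre times the degree of the image. This is positive, and expanding it gives the last claim. ∎

Let $V$ be integral and projective over $S$, of dimension $s$. If $V$ is horizontal, let $D$ be the divisor defined by $\mathfrak q$ on $\operatorname{Bl}_{\mathfrak q}V$. The bundle $M=\mathcal O(-D)$ is the pullback of $\mathcal O(1)$ from $\operatorname{Bl}_{\mathfrak q}S$. For a homogeneous polynomial $\Phi$ of degree $s-i$ in line bundles on $V$, put
$$\langle\Phi;V\rangle^i=\begin{cases}\Phi\cdot V& V\text{ vertical},\ i=0,\\ \Phi M^{i-1}\cdot D&V\text{ horizontal},\ i\ge1,\\0&\text{otherwise.}\end{cases}$$
Extend this linearly to cycles. For a morphism $g$ of projective $S$-schemes, the projection formula gives
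$$\langle g^*\Phi;\alpha\rangle^i=\langle\Phi;g_*\alpha\rangle^i.\tag{2.1}$$

Suppose $L,H$ are globally generated on $V$ with $L+H$ ample, and the image $T\subseteq S$ of $V$ has dimension $k$. Then
$$\text{all }\langle L^aH^b;V\rangle^i\text{ are}\ge0,\text{ and the largest }i\text{ for which one is nonzero is }k.\tag{2.2}$$
For vertical $V$ this is clear. For horizontal $V$, the divisor $D$ surjects onto the exceptional divisor of $\operatorname{Bl}_{\mathfrak q}T$, which has dimension $k-1$. So Lemma 5 applies to the components of $D$.

The following description is due to Kleiman and Thorup. We include a proof for arbitrary $\mathfrak q$.

**Lemma 6.** *Polar multiplicities are additive in short exact sequences, and*
$$m^i(C)=\langle\mathcal O(1)^{r-i};[\widetilde C]_r\rangle^i .$$

*Proof.* Let $0\to C'\to C\to C''\to0$ be exact. By Artin–Rees there is a constant $c$ with
$$\ell(C'_v/\mathfrak q^{n-c}C'_v)\le\ell(C_v/\mathfrak q^nC_v)-\ell(C''_v/\mathfrak q^nC''_v)\le\ell(C'_v/\mathfrak q^nC'_v).$$
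This gives additivity. By a prime filtration, we may assume that $C$ is a domain with $C_1\neq0$. Put $s=\dim\operatorname{Proj}C$.

The vertical case is the usual formula for the degree. In the horizontal case, $\ell(\mathfrak q^nC_v/\mathfrak q^{n+1}C_v)=\chi(D,\mathcal O(v)\otimes M^n)$ for $v,n\gg0$. Its leading form is $(v\,\mathcal O(1)+nM)^{s-1}\cdot D/(s-1)!$, which gives the formula for $i\ge1$. For fixed $n$ we have $\dim\operatorname{Proj}(C/\mathfrak q^nC)<s$, so $m^0(C)=0$. ∎

## 3. The two defects

Let $X_j=\operatorname{Proj}B^j$ be the reduced $r$-dimensional components of $X$, with multiplicities $\ell_j$. Let $A^j$ be the image of $A$ in the domain $B^j$, and put $Y_j=\operatorname{Proj}A^j$. Set $\delta_j=[K(X_j):K(Y_j)]$ if $\dim Y_j=r$, and $\delta_j=0$ otherwise. Minimal primes of $A$ are contractions of minimal primes of $B$. Hence $\dim Y\le r$, and every $r$-dimensional component of $Y$ is some $Y_j$.

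Suppose $X_j\not\subseteq Z$. Let $W_j\subseteq X_j\times_SY_j$ be the blow-up of $X_j$ along $Z\cap X_j$, with exceptional divisor $E_j$. Let $L$ and $H$ be the pullbacks of $\mathcal O_X(1)$ and $\mathcal O_Y(1)$. Then $E_j\sim L-H$. Put
$$\Phi_i=\sum_{a+b=r-1-i}H^aL^b\quad(\Phi_r=0),\qquad\text{so that}\qquad L^{r-i}-H^{r-i}=\Phi_i\,(L-H).$$
Define
$$\sigma_j^i=\langle\Phi_i;[E_j]\rangle^i.$$

If $X_j$ is also horizontal, let $W'_j$ be the normalization of $\operatorname{Bl}_{\mathfrak q}W_j$. It is finite over $X\times_SY\times_S\operatorname{Bl}_{\mathfrak q}S$, so $L+H+M$ is ample on it. Let $D_j$ be the divisor defined by $\mathfrak q$ on $W'_j$, and let $E'_j$ be the pullback of $E_j$. Split the cycle $[E'_j]=E^h_j+E^v_j$ into its horizontal and vertical parts, and define
$$\tau^i_j=\Phi_iM^i\cdot E_j^v .$$

If $X_j$ is vertical, put $\tau^i_j=0$. If $X_j\subseteq Z$, put $\sigma^i_j=m^i(B^j)$ and $\tau^i_j=0$. Finally, let $\sigma^i=\sum_j\ell_j\sigma^i_j$ and $\tau^i=\sum_j\ell_j\tau^i_j$.

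**Proposition 7.** *Let $P$ run over the homogeneous primes of $A$ with $\dim\operatorname{Proj}A/P=r$. Then*
$$\widetilde m^i=\sum_P\ell_{A_P}(B_P)\,m^i(A/P)=\sum_j\ell_j\delta_j\,m^i(A^j)\ \ge\ m^i(A),\tag{3.1}$$
$$m^i(A,B)=\widetilde m^i+\sigma^i,\tag{3.2}$$
$$m^i(B)=\widetilde m^i+\sigma^i-\tau^i.\tag{3.3}$$

*Proof of (3.1).* The algebra $G$ is standard bigraded, with $G_{k,l}=A_kB_l/A_{k+1}B_{l-1}$ in total degree $k+l$. Let $\mathcal F_l\subseteq B$ be the $A$-module generated by $B_0,\dots,B_l$. Then $G_{*,l}=\mathcal F_l/\mathcal F_{l-1}$ and $G/B_tG=\bigoplus_{l<t}G_{*,l}$. By Lemma 6,
$$m^i(G/B_tG)=\sum_P\ell_{A_P}\big((\mathcal F_{t-1})_P\big)\,m^i(A/P).$$
By the dimension formula, the primes of $B$ over $P$ are exactly those defining the $X_j$ with $A^j=A/P$. So $B_P$ has finite length, equal to $\sum\ell_j\delta_j$ taken over these $j$. It equals $(\mathcal F_{t-1})_P$ for $t\gg0$, and it contains $A_P$. This proves (3.1).

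*Proof of (3.2).* Consider $\operatorname{Proj}B[u,A_1u^{-1}]$, where $\deg u=0$. The element $u$ defines an effective Cartier divisor equal to $\operatorname{Proj}G$, with complement $X\times\mathbb G_m$. So the $(r+1)$-dimensional components are the schemes obtained in the same way from $A^j\subseteq B^j$, with multiplicities $\ell_j$. By [Fu, Lemma 1.7.2],
$$[\operatorname{Proj}G]_r=\sum_j\ell_j\big[\operatorname{Proj}\operatorname{gr}_{A^j_+B^j}(B^j)\big].$$
We may therefore assume that $B$ is a domain and drop $j$. If $A_1=0$, then $G=B$ and (3.2) holds by definition. Otherwise, consider the minimal primes $Q$ of $G$ that define $r$-dimensional components of $\operatorname{Proj}G$. They are bihomogeneous, and there are three cases.

* *$Q\supseteq G_{1,0}$.* This is impossible, since $\operatorname{Proj}G/(G_{1,0})=Z$ has dimension $<r$.

* *$Q\supseteq G_{0,1}$.* Since $G/(G_{0,1})=A$, such a $Q$ exists exactly when $\dim Y=r$, and then $Q=(G_{0,1})$. The algebra $G\otimes_A\operatorname{Frac}A=\bigoplus_l(\mathcal F_l/\mathcal F_{l-1})\otimes_A\operatorname{Frac}A$ has dimension $\delta$ over its degree-zero part $\operatorname{Frac}A$. So it is local and equals $G_Q$. This prime contributes $\delta\,m^i(A)$.

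* *$Q$ contains neither.* These primes correspond to the components $F$ of $\operatorname{BiProj}G=E$, with the same multiplicities. The natural map $\mathbb P_F(H\oplus L)\to\operatorname{Proj}G/Q$ is birational, and $\mathcal O(1)$ pulls back to the tautological class $\xi$. Since $(\xi-H)(\xi-L)=0$, the class $\xi^{r-i}$ pushes forward to $\Phi_i$ on $F$. Blowing up $\mathfrak q$ commutes with the flat projection to $F$. Hence $m^i(G/Q)=\langle\Phi_i;F\rangle^i$, and these primes contribute $\sigma^i$ in total.

*Proof of (3.3).* We show that $m^i(B^j)-\delta_jm^i(A^j)=\sigma^i_j-\tau^i_j$. If $X_j\subseteq Z$, this is the definition. If $X_j$ is vertical and not contained in $Z$, it is the identity $(L^r-H^r)\cdot W_j=\Phi_0\cdot E_j$ for $i=0$, and all terms vanish for $i>0$.

In the remaining case, (2.1) lets us compute on $W'_j$. For $i=0$, both polar multiplicities vanish and $\sigma^0_j=\Phi_0\cdot E^v_j=\tau^0_j$. For $i\ge1$, commutativity of Cartier divisors [Fu, Theorem 2.4] gives
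$$\begin{aligned}m^i(B^j)-\delta_jm^i(A^j)&=(L^{r-i}-H^{r-i})M^{i-1}\cdot D_j=\Phi_iM^{i-1}\cdot(E'_j\cdot[D_j])\\&=\Phi_iM^{i-1}\cdot(D_j\cdot E^h_j)+\Phi_iM^{i-1}\cdot(D_j\cdot E^v_j).\end{aligned}$$
The first term is $\sigma^i_j$. The second is $-\tau^i_j$, because $E^v_j$ is vertical and $\mathcal O(D_j)=M^{-1}$. ∎

For a vertical prime divisor $F\subseteq W'_j$, let $\mu(F)\le d-1$ be the dimension of its image in $\operatorname{Bl}_{\mathfrak q}S$. Lemma 5 gives
$$\tau^i\ge0,\qquad\max\{i:\tau^i\ne0\}=\max\{\mu(F):F\text{ a component of some }E^v_j\}.\tag{3.4}$$
Since $E_j$ surjects onto $Z\cap X_j$, (2.2) gives
$$\sigma^i\ge0,\qquad\text{and under (H)}\quad\max\{i:\sigma^i\ne0\}=\dim N.\tag{3.5}$$
This proves Theorem 4(i). It also identifies condition (c) exactly: **(c) holds if and only if no $E'_j$ has a vertical component.**

## 4. Proof of Theorem 3

Let $X_j$ be horizontal with $\delta_j>0$. Call a component $F$ of $D_j$ *essential* if its image in $\operatorname{Bl}_{\mathfrak q}Y_j$ has dimension $r-1$.

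The valuation of an essential component restricts to a Rees valuation of $\mathfrak q$ on $Y_j$, up to scaling. Conversely, let $w$ extend such a Rees valuation. Its centre on $W'_j$ maps onto an $(r-1)$-dimensional centre. So it is a prime divisor of the normal scheme $W'_j$, and $w$ is the valuation of that divisor. The support of $E'_j$ is the preimage of $Z$. Therefore
$$(\mathrm V_{\mathfrak q})\iff\text{no essential component of any }D_j\text{ lies in }E'_j.\tag{4.1}$$

**Lemma 8.** *Assume* (V$_{\mathfrak q}$). *For every $j$ we have $m^i(B^j)\ge\delta_jm^i(A^j)$ for all $i$. Equality holds for all $i$ if and only if $Z\cap X_j=\emptyset$.*

*Proof.* If $Z\cap X_j=\emptyset$, then $\sigma^i_j=\tau^i_j=0$, and equality holds by the proof of (3.3). It remains to prove the inequalities and the converse.

If $\delta_j=0$, the inequalities hold and one of them is strict, by (2.2). If $X_j$ is vertical, the differences are the $\sigma^i_j$, and (2.2) applies again.

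Now let $X_j$ be horizontal with $\delta_j>0$. Both multiplicities vanish for $i=0$. Write $[D_j]=D'+D''$, where $D'$ collects the essential components. The bundles $H$ and $M$ come from $\operatorname{Bl}_{\mathfrak q}Y_j$, so $H^{r-i}M^{i-1}\cdot D''=0$. Hence, for $1\le i\le r$,
$$m^i(B^j)-\delta_jm^i(A^j)=\Phi_iM^{i-1}\cdot(E'_j\cdot D')+L^{r-i}M^{i-1}\cdot D''.\tag{4.2}$$
By (4.1), $E'_j\cdot D'$ is an effective cycle with support $|E'_j|\cap|D'|$. So both terms in (4.2) are nonnegative.

Suppose that both terms vanish for all $i$. Every monomial of degree $r-2$ in $L,H,M$ occurs in some $\Phi_iM^{i-1}$, and $L+H+M$ is ample. Hence $|E'_j|\cap|D'|=\emptyset$. (For $r=1$ this follows directly from (4.1).)

We also have $(L+M)^{r-1}\cdot D''=0$. Since $L+M$ is ample on $\operatorname{Bl}_{\mathfrak q}X_j$, every component of $D''$ has image of dimension $<r-1$ there. The exceptional divisor of $\operatorname{Bl}_{\mathfrak q}X_j$ has pure dimension $r-1$ and is the image of $|D_j|$. It is therefore the image of $|D'|$.

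Thus $|D'|$ surjects onto the closed fibre of $X_j$ and misses the preimage of $Z$. So $Z\cap X_j$ misses the closed fibre. Being proper over the local scheme $S$, it is empty. ∎

*Proof of Theorem 3.* (i) Multiply the inequalities of Lemma 8 by $\ell_j$, sum over $j$, and use (3.1). This gives the asserted inequalities.

Under (H) the $X_j$ cover $X$. So, given (V$_{\mathfrak q}$), we have $\Sigma(B)=\sum_i\widetilde m^i$ if and only if $Z=\emptyset$. Condition (V$_{\mathfrak q}$) is automatic when $Z=\emptyset$. This proves the first equivalence.

Each $\Sigma(A/P)$ is positive by (2.2). By (3.1), $\sum_i\widetilde m^i=\Sigma(A)$ therefore holds if and only if $A_P=B_P$ for all $P$. For finite $f$, this is birationality. The second equivalence follows.

(ii) Put $\mu=\mu_{\mathfrak q}(A)$. For $i\ge\mu$, (3.5) gives $\sigma^i=0$, and then (3.3) gives $\tau^i=0$. By (3.4), every vertical component $F$ of every $E'_j$ has $\mu(F)<\mu$. Essential components have $\mu(F)\ge\mu$ by definition. Now apply (4.1). ∎

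## 5. The choice of $\mathfrak q$

Let $V$ be a horizontal integral projective $S$-scheme of dimension $s$, with $d$-dimensional image $T=\operatorname{Spec}R/\mathfrak p$. For an ideal $\mathfrak a\subseteq\mathfrak m$ with $\mathfrak a\not\subseteq\mathfrak p$, the scheme $\operatorname{Bl}_{\mathfrak a}V$ is the closure of the generic fibre in $V\times_T\operatorname{Bl}_{\mathfrak a}T$. Say that $\mathfrak a$ *levels* $V$ if all fibres of $\operatorname{Bl}_{\mathfrak a}V\to\operatorname{Bl}_{\mathfrak a}T$ have dimension $\le s-d$.

Such ideals exist. Indeed, by Raynaud–Gruson [RG, I, Théorème 5.2.2], the strict transform of $V$ becomes flat after blowing up a suitable nonzero ideal of $R/\mathfrak p$. If $\mathfrak a$ levels $V$, so does $\mathfrak a\mathfrak a'$ for any $\mathfrak a'\not\subseteq\mathfrak p$, because the new strict transform is closed in a base change of the old one.

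One ideal can level finitely many such schemes at once. Let $\mathfrak p_1,\dots,\mathfrak p_h$ be the primes of dimension $d$. Taking products, choose $\mathfrak a_k\subseteq\mathfrak m$, not contained in $\mathfrak p_k$, that levels all the given schemes with image $V(\mathfrak p_k)$. Choose $c_k\notin\mathfrak p_k$ lying in all the other $\mathfrak p_l$. Then $\mathfrak a=\sum_k c_k\mathfrak a_k$ levels all the given schemes, and $\dim R/\mathfrak a<d$.

A levelling ideal is usually not $\mathfrak m$-primary. The next lemma shows that adding a high power of $\mathfrak m$ retains what we need.

**Lemma 9.** *Suppose $\mathfrak a$ levels $V$. Let $\mathfrak q=\mathfrak a+\mathfrak m^n$, and let $w$ be a Rees valuation of $\mathfrak q$ on $V$.*

*(i) If $w(\mathfrak a)=w(\mathfrak q)$, the centre of $w$ on $\operatorname{Bl}_{\mathfrak q}T$ has dimension $d-1$.*

*(ii) If $n\ge w'(\mathfrak a)/w'(\mathfrak m)$ for all Rees valuations $w'$ of $\mathfrak m$ on $V$, then $w(\mathfrak a)=w(\mathfrak q)$.*

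*Proof.* The centre of $w$ on $\operatorname{Bl}_{\mathfrak q}V$ is vertical of dimension $s-1$.

(i) Let $\Omega\subseteq\operatorname{Bl}_{\mathfrak q}T$ be the open set on which $\mathfrak a\mathcal O=\mathfrak q\mathcal O$. The hypothesis says that the generic point of the centre of $w$ lies in $\Omega$. Since $\mathfrak a$ is invertible on $\Omega$, there is a morphism $\Omega\to\operatorname{Bl}_{\mathfrak a}T$.

Over $\Omega$, the scheme $\operatorname{Bl}_{\mathfrak q}V$ is the closure of the generic fibre in $V\times_T\Omega$. It is therefore closed in $\operatorname{Bl}_{\mathfrak a}V\times_{\operatorname{Bl}_{\mathfrak a}T}\Omega$, and its fibres have dimension $\le s-d$. So the centre on $\operatorname{Bl}_{\mathfrak q}T$ has dimension at least $(s-1)-(s-d)=d-1$. It is vertical, so equality holds.

(ii) Suppose instead that $w(\mathfrak a)>n\,w(\mathfrak m)$. Choose $x\in\mathfrak m$ with $w(x)=w(\mathfrak m)$, and an affine open $\operatorname{Spec}O\subseteq V$ on which $w$ has a centre. Then $w$ has a centre on the chart of $\operatorname{Bl}_{\mathfrak q}V$ with ring
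$$O[\mathfrak q/x^n]=O[\mathfrak m/x][\mathfrak a/x^n].$$
All elements of $\mathfrak a/x^n$ have positive value. Hence this centre has the same residue field as the centre of $w$ on $O[\mathfrak m/x]$. So the centre of $w$ on $\operatorname{Bl}_{\mathfrak m}V$ also has dimension $s-1$. Thus $w$ is a Rees valuation of $\mathfrak m$ on $V$, contradicting the choice of $n$. ∎

### Proof of Theorem 1

If $d=0$, take $\mathfrak q=\mathfrak m$. Otherwise, choose $\mathfrak a$ levelling all top-dimensional components of $Y$ that have $d$-dimensional image. Choose $n$ as in Lemma 9(ii) for all of them, and put $\mathfrak q=\mathfrak a+\mathfrak m^n$. This depends only on $A$.

Theorem 3(i) gives (1) ⇒ (2), and (2) ⇒ (3) is trivial.

Assume (3). By (3.4), $\tau^d=0$. So (3.3) and (3.1) give
$$m^d(A)=m^d(B)=\widetilde m^d+\sigma^d\ge\widetilde m^d\ge m^d(A).$$
Equality holds throughout, which has two consequences.

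* We have $\sigma^d=0$, so $\dim N\ne d$ by (3.5). Since $\dim N\ne d-1$, we get $\dim N<d-1$.
* By (H⁺) and (2.2), every $m^d(A/P)$ is positive. So (3.1) gives $A_P=B_P$ for all $P$, and $\widetilde m^i=m^i(A)$ for all $i$.

Also $m^d(A)=m^d(B)>0$, so $\dim Y=r$. The top-dimensional components of $Y$ are then among the $Y_j$ and have $d$-dimensional image.

If $d\ge1$, Lemma 9 gives $\mu_{\mathfrak q}(A)=d-1$. We have $m^i(B)=\widetilde m^i$ for $i=d-1,d$, and both sides vanish for $i>d$. Theorem 3(ii) now gives (V$_{\mathfrak q}$). If $d=0$, that condition is vacuous.

Since $\Sigma(A)=\Sigma(B)$, Theorem 3(i) gives (1). ∎

### Proof of Corollary 2

(i) The Rees algebras $A\subseteq B$ of $U\subseteq U'$ are the symmetric algebras modulo torsion. Choose a nonzerodivisor $g$ such that $U_g=U'_g$ is free. It is a nonzerodivisor on both algebras, also after completion. So the components of $X$ and of $Y$ are closures of $\mathbb P^{e-1}$-bundles over the components of $\operatorname{Spec}\widehat R_g$. Hence (H⁺) holds, $A_P=B_P$ for all $P$, and $\dim N<d$. By (3.1) and (3.3), $m^d(A)=m^d(B)$.

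Since $R$ is equidimensional and catenary, $\dim N\neq d-1$ means that $N$ contains no prime of height one.

Put $\mathfrak a=\mathfrak m\operatorname{Fitt}_e(U)$, and let $T$ be a reduced component of $S$. On $\operatorname{Bl}_{\mathfrak a}T$, the pullback of $U$ has rank $e$ and invertible $e$-th Fitting ideal. So its quotient by torsion is locally free [RG, I, §5.4]. The strict transform of the corresponding component of $Y$ is the projective bundle of this quotient. Thus $\mathfrak a$ levels the components of $Y$, and the proof of Theorem 1 applies.

(ii) The components of $X$ and $Y$ are blow-ups of the components of $S$. As in (i), (H⁺) holds, $A_P=B_P$ for all $P$, and $m^d(A)=m^d(B)$. The ideal $I$ levels the components of $Y$. Finally, $N\subseteq V(I)$ has dimension $\le d-2$. The proof of Theorem 1 applies with $\mathfrak a=I$.

(iii) As in (ii), $A_P=B_P$ for all $P$. So if $J\subseteq\overline I$, then $f$ is finite birational and both equalities hold.

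Conversely, Rees's theorem [Re1] says that nested $\mathfrak m$-primary ideals of equal multiplicity in a formally equidimensional ring have the same integral closure. So $J\subseteq\overline{I+\mathfrak m^n}$. For every Rees valuation $w$ of $\mathfrak m$ on a component of $Y$,
$$w(I)\ge w(J)\ge\min\{w(I),\,n\,w(\mathfrak m)\}=w(I).$$
This is (V$_{\mathfrak m}$), and Theorem 3(i) finishes the proof. ∎

### Proof of Theorem 4(iii)

If $f$ is finite, all $\tau^i$ vanish for every $\mathfrak q$. Suppose that $Z\ne\emptyset$, and pick a closed point $z\in Z\cap X_j$ for some $j$. By hypothesis, $X_j$ is horizontal, is not contained in $Z$, and has $\mathfrak a\mathcal O_{X_j}\ne0$.

Choose a discrete valuation $w_0$ of $K(X_j)$ centred at $z$. Let $n\ge w_0(\mathfrak a)/w_0(\mathfrak m)$ and $\mathfrak q=\mathfrak a+\mathfrak m^n$. The generic point $\eta$ of the centre of $w_0$ on $W'_j$ lies in $E'_j$. It also lies in the open set where $\mathfrak a\mathcal O=\mathfrak q\mathcal O$.

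Let $F$ be a component of $E'_j$ through $\eta$. Its generic point lies in the same open set, and maps into $N\subseteq V(\mathfrak a)$. So it maps into $V(\mathfrak q)$, and $F$ is vertical. By (3.4), condition (c) fails.

For the last assertion, multiply $\mathfrak a$ by a suitable ideal so that it also levels $W_j$, and repeat the argument. Lemma 9(i), applied to $W_j$ and the valuation of $F$, gives $\mu(F)=d-1$. Hence $\tau^{d-1}>0$. ∎

## 6. Examples and sharpness

Here $k$ is an infinite field, $A=R[It]$ and $B=R[Jt]$.

**1. Proof of Theorem 4(ii).** Let $R=k[[x,y]]$, $I=(x)$ and $J=(x,y)$. Then
$$B=R[u_1,u_2]/(yu_1-xu_2),\qquad A=R[u_1],\qquad G=R[u_1,u_2]/(xu_2).$$
Both $\operatorname{gr}_{\mathfrak m}B$ and $\operatorname{gr}_{\mathfrak m}G$ are hypersurfaces of bidegree $(1,1)$. So (c) holds for $\mathfrak q=\mathfrak m$, although $I$ is not a reduction of $J$. ∎

This also contradicts the implication (b) ⇒ (a) of [CR, Theorem 5.1] as printed in the arXiv version, which compares the relative multiplicities with those of the larger module. The comparison with the smaller module is valid [FJ, Proposition 5.2]. By Theorem 4(iii), the printed statement becomes true for $U\subsetneq U'$ when $\mathfrak m$ is replaced by $(U:U')+\mathfrak m^n$ with $n\gg0$.

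**2. Codimension one must be excluded.** Let $R$ be a domain, $0\ne x\in\mathfrak m$, $J\ne0$ and $I=xJ$. Then $N=V(x)$, but $A\cong B$ as graded $R$-algebras. No invariant of the two algebras separately can detect this failure of integrality.

**3. The ideal $\mathfrak q$ must depend on $A$.** Let $R=k[[x,y]]$ and $J=\mathfrak m$, and let $\mathfrak q$ be arbitrary. Choose a linear form $h$ with $w(h)=w(\mathfrak m)$ for all Rees valuations $w$ of $\mathfrak q$ on $S$. Put $I=(h)+\mathfrak m^2$. Then $N=\{\mathfrak m\}$ has codimension two.

A vertical component $F$ of $E'$ with $\mu(F)=1$ would give one of these valuations with $w(I)>w(J)$. So $\sigma^i=\tau^i=0$ for $i\ge1$. Since $m^0_{\mathfrak q}(A)=m^0_{\mathfrak q}(B)=0$, all polar multiplicities of $A$ and $B$ agree. The same $h$ can be chosen for any finite list of ideals $\mathfrak q$.

**4. The sum in Theorem 1(3) is needed.** Let $R=k[[x,y,z]]$, $I=(x,y)$ and $J=(x,y,z^c)$. For any $\mathfrak q$ and $c\gg0$, we have $w(I)=w(J)$ for all Rees valuations of $\mathfrak q$ on $S$. As in Example 3, $m^i_{\mathfrak q}(A)=m^i_{\mathfrak q}(B)$ for $i=2,3$, although $N=\{\mathfrak m\}$.

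**5. The bound in Theorem 3(ii) is sharp.** Let $R=k[[x,y,z_1,\dots,z_{d-2}]]$, $I=(x,y^2)$ and $J=(x,y)$. Then $\operatorname{gr}_{\mathfrak m}A$ and $\operatorname{gr}_{\mathfrak m}B$ are the hypersurfaces $xu_2=0$ and $yu_1-xu_2=0$. The polar multiplicities agree and $f$ is not finite, while $\dim N=d-2=\mu_{\mathfrak m}(A)$.

**6. The kernel condition of [FJ] is not necessary.** In $k[[x,y]]$, the ideal $I=(x^2,y^4)$ is a reduction of $J=(x,y^2)^2$, so (V$_{\mathfrak m}$) holds. We have $\operatorname{gr}_{\mathfrak m}A=k[x,y,u_1,u_2]/(x^2u_2)$. The element $xu_2$ maps to zero in $\operatorname{gr}_{\mathfrak m}B$, because $xy^4\in\mathfrak m^2J$. Its annihilator is $(x)$, so the kernel has dimension $3=r+1$.

## References

[CC] Y. Cid-Ruiz, S. D. Cutkosky, *Intersection product formulas and integral dependence*, arXiv:2611.06370.

[CPU] Y. Cid-Ruiz, C. Polini, B. Ulrich, *Multidegrees, families, and integral dependence*, arXiv:2405.07000.

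[CR] Y. Cid-Ruiz, *Polar multiplicities and integral dependence*, IMRN 2024, no. 17, 12201–12218; arXiv:2401.10198.

[DRT] S. Das, S. Roy, V. Trivedi, *Numerical characterizations for integral dependence of graded modules*, arXiv:2605.14203.

[FJ] T. H. Freitas, V. H. Jorge Pérez, *On a question of Cid-Ruiz: positive results and counterexamples*, arXiv:2610.35281.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GG] T. Gaffney, R. Gassler, *Segre numbers and hypersurface singularities*, J. Algebraic Geom. 8 (1999), 695–736.

[KT] S. Kleiman, A. Thorup, *A geometric theory of the Buchsbaum–Rim multiplicity*, J. Algebra 167 (1994), 168–231.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[PTUV] C. Polini, N. V. Trung, B. Ulrich, J. Validashti, *Multiplicity sequence and integral dependence*, Math. Ann. 378 (2020), 951–969.

[Re1] D. Rees, *$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals*, Proc. Cambridge Philos. Soc. 57 (1961), 8–17.

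[Re2] D. Rees, *Degree functions in local rings*, Proc. Cambridge Philos. Soc. 57 (1961), 1–7.

[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.

[SUV] A. Simis, B. Ulrich, W. V. Vasconcelos, *Codimension, multiplicity and integral extensions*, Math. Proc. Cambridge Philos. Soc. 130 (2001), 237–257.
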